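# A short proof of the Janin–Walukiewicz theorem on finite structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colcombet, Doumane and Kuperberg proved that, on finite transition systems, bisimulation-invariant monadic second-order logic (MSO) is equivalent to the modal μ-calculus. Their proof develops a theory of tree algebras. We give a direct proof, consisting of three lemmas and one proposition about finite graphs. One further lemma gives the counting version of the theorem, which they left open.

## 1. Introduction

Fix a finite set of propositions and let $\Sigma$ be its power set. A *structure* is a **finite** directed graph in which each vertex $v$ has a label $\lambda(v)\in\Sigma$. We write $E(v)$ for the set of successors of $v$.

**Theorem 1** (Colcombet, Doumane, Kuperberg [6]). *A property of finite pointed structures is MSO-definable and bisimulation-invariant if and only if it is definable in the modal μ-calculus. The μ-calculus formula can be computed from the MSO formula.*

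**Previous work.** Janin and Walukiewicz [11] proved the equivalence when infinite structures are admitted. In the finite, Rosen [15] proved the first-order analogue, Dawar and Janin [7] treated lassos, and Blumensath and Wolf [1] treated bounded Cantor–Bendixson rank.

To my knowledge, the only previous proof of Theorem 1 is that of [6], which Otto's recent survey [14] calls "technically rather intricate". Its full version has more than fifty lemmas and corollaries. It passes through ranked encodings, monads of set-systems, yields, syntactic set-algebras, extremal elements and two intermediate automaton models.

**What is new.** We prove Theorem 1 without that apparatus, and we use no result of [6]. Three changes make this possible.

1. We combine graphs by *identifying vertices*, rather than by plugging outputs into inputs. A context is then the same kind of object as the gadget placed in it. The key independence property follows from a few lines about minimality (Lemma 4).
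2. We attach gadgets to *edges*, rather than substituting them for vertices. Only one arity occurs, so we need no ranks and no decomposition into directions. Duplication of successors, for which [6] uses clone-automata, takes one sentence.
3. We prove finiteness by an exchange argument on a minimal counterexample (Lemma 3). This replaces the theory of yields and profiles.

Sections 2–6 contain the whole proof. Section 7 adapts it to counting bisimulation, answering a question from the conclusion of [6]. We do not treat the results of [6] about tree algebras themselves.

**Credit for ideas.** The broad plan comes from [6]: give an adversary as many extra choices as possible, and then check the property along paths. The "flowers" in Lemma 3 adapt their decomposition of contexts, and our prime gadgets play the role of their extremal elements. Gluing along a tuple of vertices and passing to maximal types is borrowed from the theory of constraint satisfaction [2, 3].

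## 2. Standard facts

It is standard that μ-calculus formulas are bisimulation-invariant and translate into MSO. For the converse we use three textbook facts.

**(F1) Composition** (see [12]). The *$k$-type* of a structure with distinguished vertices is its MSO theory of quantifier rank $k$. For each finite signature there are finitely many $k$-types, with a computable bound. Suppose that $G$ is the union of structures $G_1,G_2$ that share only the vertices $x,y$ (possibly equal), and let $z\in G_1$. Then the $k$-types of $(G_1,x,y,z)$ and $(G_2,x,y)$ determine that of $(G,z)$.

**(F2) Determinisation** (see [16]). The complement of an $\omega$-regular language is recognised by a deterministic parity automaton, which can be constructed effectively.

**(F3) Automata give formulas** ([10], [11, Theorem 7]). Let $Q$ be a finite set of states with priorities, let $q_0\in Q$, and let $\Delta\subseteq Q\times\Sigma\times 2^Q$. Consider the following game on a structure.

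- At position $(v,q)$, Eve chooses a set $Z\subseteq E(v)\times Q$. Its first projection must be all of $E(v)$, and its second projection $Y$ must satisfy $(q,\lambda(v),Y)\in\Delta$.
- Adam chooses the next position from $Z$.

A player who cannot move loses, and the parity condition decides infinite plays. One can compute a μ-calculus formula that holds at $s$ exactly when Eve wins from $(s,q_0)$. When she wins, she has a positional winning strategy [8].

From now on, fix an MSO formula $\varphi(x)$ that is bisimulation-invariant on finite structures. If all vertices are required to be reachable from the initial one, as in [6], first relativise the given sentence to the vertices reachable from $x$.

## 3. Safe nets

A *rule* is a triple $(x,a,Y)$, where $x$ is a vertex called the *head*, $a\in\Sigma$, and $Y$ is a finite set of vertices. A *net* is a finite set of rules. Its vertices are those occurring in its rules, together with a fixed *root* $\star$ common to all nets. Think of the rules with head $x$ as the choices available to an adversary at $x$.

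A *system* is a net in which every vertex is the head of exactly one rule. Thus a system is just a structure containing $\star$, with rules $\rho_v=(v,\lambda(v),E(v))$.

A *morphism* $h\colon R\to R'$ is a map on vertices that fixes $\star$ and sends each rule $(x,a,Y)$ of $R$ to a rule $(h(x),a,h(Y))$ of $R'$. It is a *cover* if, for every vertex $x$ of $R$, every rule of $R'$ with head $h(x)$ is the image of a rule with head $x$. Covers need not be surjective.

Let $L$ be the class of systems in which some successor of $\star$ satisfies $\varphi$. Let $k$ be the quantifier rank of an MSO sentence defining $L$. A morphism between systems is a bisimulation, so

$$\text{if } S\to S' \text{ is a morphism of systems, then } S\in L\iff S'\in L. \tag{1}$$

Define the *start rule* $\sigma_s=(\star,\emptyset,\{s\})$. For a structure $K$ not containing $\star$ and a vertex $s$ of $K$, put
$$K_s=\{\sigma_s\}\cup\{\rho_v:v\in K\}.$$
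By bisimulation invariance, $K_s\in L$ if and only if $K\models\varphi(s)$.

A net $R$ is **safe** if every system with a morphism to $R$ belongs to $L$. By (1), a system is safe if and only if it belongs to $L$.

**Lemma 2.** *Let $h\colon R\to R'$ be a morphism. If $R'$ is safe, so is $R$. In particular, subsets of safe nets are safe. If $h$ is a cover and $R$ is safe, so is $R'$.*

*Proof.* The first claim holds because morphisms compose.

For the last claim, let $g\colon S\to R'$ be a morphism from a system. We build a system $S'$ on the pairs $(v,x)$ with $g(v)=h(x)$, taking $(\star,\star)$ as the root. For each such pair, the cover supplies a rule $(x,\lambda(v),Y)\in R$ with $h(Y)=g(E(v))$. Give $(v,x)$ the label $\lambda(v)$ and the successors
$$\{(w,y)\in E(v)\times Y: g(w)=h(y)\}.$$
Both projections are morphisms. Since $R$ is safe, $S'\in L$, and then $S\in L$ by (1). ∎

## 4. Gadgets

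Fix two more vertices $0$ and $1$, and call $\star,0,1$ the *ports*. A *gadget* is a net viewed together with these ports. Its other vertices are *inner*.

For distinct $x,y\neq\star$, let $A[x,y]$ be a copy of the gadget $A$ in which $0,1$ are renamed $x,y$, the root is unchanged, and the inner vertices are fresh. Define
$$A+B=A[0,1]\cup B[0,1],\qquad A^\perp=\{C: A+C\text{ is safe}\},$$
and write $A\approx B$ if $A^\perp=B^\perp$.

Any net $R$ can be viewed as a gadget with ports $\star,x,y$. Hence, if $A\approx B$, then $R\cup A[x,y]$ is safe exactly when $R\cup B[x,y]$ is.

The next lemma is the only step in the proof of the equivalence that uses MSO-definability.

**Lemma 3.** *The equivalence $\approx$ has finitely many classes.*

*Proof.* A *test* $(S,r,h)$ consists of a system $S$, a vertex $r$ of $S$, and a map $h\colon D\to\{\star,0,1\}$. Here $D$ is a set of vertices of $S$ containing $\star$ and $r$, and $h(\star)=\star$. Write $S^-=S\setminus\{\rho_r\}$. We also view $S^-$ as a structure, in which $r$ has empty label and no successors.

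A *patch* for the test is a net $T$ that consists of one rule for $r$ and one rule for each of finitely many new vertices, and that mentions only new vertices and vertices of $D$. Then $S^-\cup T$ is a system. A gadget $A$ *fails* the test if there is a patch $T$ such that

- $S^-\cup T\notin L$, and
- some extension of $h$ to the new vertices sends every rule of $T$ to a rule of $A$.

The lemma follows from two claims.

**Claim 1.** *Tests fall into finitely many classes, such that tests in the same class are failed by the same gadgets.*

Classify a test by the set of triples
$$\big(h(w),\ \text{the $k$-type of }(S^-,r,w),\ \text{whether } w=\star\big),\qquad w\in D.$$
Let $(S,r,h)$ and $(S',r',h')$ be in the same class, and choose $f\colon D\to D'$ preserving these triples. Then $f(\star)=\star$. Also $f(w)=r'$ exactly when $w=r$, since types record equality.

Let the patch $T$ witness that $A$ fails the first test. We may assume that its new vertices are also new for $S'$, and we extend $f$ to them by the identity. Then $f(T)$ is a patch for the second test. It maps into $A$ as required, because $h'\circ f=h$ on $D$. It remains to show that $S'^-\cup f(T)\notin L$.

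For each $w\in D\setminus\{r\}$, define two *petals*:

- $S_w$ is a copy of $S^-$ in which $r$ and $w$ keep their names;
- $S'_w$ is a copy of $S'^-$ in which $r'$ and $f(w)$ are renamed $r$ and $w$.

All other vertices of a petal are fresh, including the copy of the root if it is among them. The two *flowers*
$$F=T\cup\bigcup_w S_w,\qquad F'=T\cup\bigcup_w S'_w$$
are systems. Sending copies to their originals gives a morphism $F\to S^-\cup T$. Doing the same, and using $f$ on $T$, gives a morphism $F'\to S'^-\cup f(T)$.

Each petal meets the rest of its flower only in $r,w$, and $(S_w,r,w)$ has the same $k$-type as $(S'_w,r,w)$. Replacing the petals one at a time, (F1) gives $F\in L\iff F'\in L$. By (1), $S'^-\cup f(T)\notin L$.

**Claim 2.** *If $A$ and $B$ fail the same tests, then $A\approx B$.*

Suppose that $A+C$ is unsafe. By symmetry, it suffices to show that $B+C$ is unsafe. We may assume that $A,B,C$ have disjoint sets of inner vertices, so that $+$ is union.

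There is a morphism $g\colon S\to A\cup B\cup C$ from a system $S\notin L$. Let $D$ be the set of vertices mapped to ports, and $U$ the set of vertices mapped to inner vertices of $A$. Call $r\in D$ *offending* if $g(\rho_r)\notin B\cup C$. Choose $S$ and $g$ with the fewest offending vertices.

Suppose that some $r$ is offending. The rules with heads in $\{r\}\cup U$ are mapped into $A$, so they mention only vertices of $D\cup U$. Copy these rules, replacing the vertices of $U$ by new ones. The result $T$ is a patch for the test $(S,r,g|_D)$. Sending copies to their originals is a morphism $S^-\cup T\to S$, so $S^-\cup T\notin L$. Thus $A$ fails this test.

Hence $B$ fails it too, with some patch $T'$. Then $S^-\cup T'\notin L$, and $g$ extends to a morphism $S^-\cup T'\to A\cup B\cup C$ that sends $T'$ into $B$. Now neither $r$ nor any new vertex is offending, and all other rules are unchanged. This contradicts minimality.

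So no vertex is offending, and every rule with head outside $U$ is mapped into $B\cup C$. These rules therefore mention no vertex of $U$, so they form a subsystem of $S$. This subsystem maps to $B\cup C$, and by (1) it is not in $L$. ∎

Call a gadget $A$ **prime** if $A^\perp$ is closed under $+$. We use this property in the following form.

> **(P)** Let $A$ be prime, and let $R,R'$ be nets that share no vertices other than $\star,x,y$. If $R\cup A[x,y]$ and $R'\cup A[x,y]$ are safe, then so is $R\cup R'\cup A[x,y]$.

**Lemma 4.** *There is a finite set $\Gamma$ of prime gadgets such that, for every safe gadget $C$, some $A\in\Gamma$ makes $A+C$ safe.*

*Proof.* Consider the safe gadgets of the form $A=C+C'$. The gadget $C$ itself is one. By Lemma 3, we can choose such an $A$ with $A^\perp$ minimal under inclusion. Since $A+C$ maps to $A$, we have $C\in A^\perp$.

Let $B,B'\in A^\perp$. Then $A+B$ is another candidate, and $(A+B)^\perp\subseteq A^\perp$. By minimality these sets are equal, so $A+B+B'$ is safe. Hence $A$ is prime.

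Both conclusions depend only on $A^\perp$. So let $\Gamma$ contain one gadget from each $\approx$-class of primes. ∎

## 5. Checking the property along paths

For a word $u=A_1\cdots A_n\in\Gamma^*$ we define three nets, using distinct non-root vertices $x_i$ and $y_i$.

- The *chain* of $u$ is $A_1[x_0,x_1]\cup\dots\cup A_n[x_{n-1},x_n]$. For $n\ge1$ we view it as a gadget with ports $\star,x_0,x_n$.
- For $n\geq2$, the *cycle* of $u$ is its chain with $x_n$ and $x_0$ identified.
- Given $a\in\Sigma$ and $B_1,\dots,B_m\in\Gamma$, where $m\ge0$, the *broom* consists of the start rule $\sigma_{x_0}$, the chain of $u$, the rule $(x_n,a,\{y_1,\dots,y_m\})$, and the branches $B_i[x_n,y_i]$.

Write $u\sim u'$ if both words are empty, or if both are nonempty and their chains are $\approx$-equivalent. Equivalent gadgets can be exchanged inside any net, so $\sim$ is a congruence. It has finite index by Lemma 3, so each class $[u]$ is a regular language. Therefore
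$$\mathrm{Bad}=\bigcup\big\{\,\Gamma^*[u]^\omega : |u|\ge2\text{ and the cycle of $u$ is unsafe}\,\big\}$$
is a finite union of $\omega$-regular languages.

If $B_i=B_j$, then merging these two branches of a broom is a cover. By Lemma 2, the safety of a broom therefore depends only on $[u]$, $a$ and the *set* $X=\{B_1,\dots,B_m\}$. Call $(u,a,X)$ *allowed* if the broom is safe.

A *colouring* $c$ of a structure assigns an element of $\Gamma$ to each edge, and hence a word $c(\pi)$ to each path $\pi$. Paths may repeat vertices. The colouring is *valid at $s$* if the following hold.

- **(V1)** For every finite path $\pi$ from $s$, with last vertex $v$, the triple $\big(c(\pi),\lambda(v),\{c(v,w):w\in E(v)\}\big)$ is allowed.
- **(V2)** No infinite path $\pi$ from $s$ has $c(\pi)\in\mathrm{Bad}$.

**Proposition 5.** *Let $K$ be a structure without self-loops. Then $K\models\varphi(s)$ if and only if $K$ has a colouring that is valid at $s$.*

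*Proof.* Recall that $K\models\varphi(s)$ if and only if $K_s$ is safe. For an edge $(v,w)$ of colour $A$, write $G_{vw}=A[v,w]$.

**Only if.** Start with the safe net $K_s$ and treat the edges $(v,w)$ of $K$ one at a time. View the current net as a gadget with ports $\star,v,w$. Lemma 4 gives a colour for $(v,w)$ such that adding $G_{vw}$ preserves safety. In the end we have a colouring for which
$$G=K_s\cup\bigcup_{(v,w)}G_{vw}$$
is safe.

The broom of any finite path from $s$, with one branch for each successor of its last vertex, maps to $G$. This gives (V1).

For (V2), let an infinite path have the word $u_0u_1u_2\cdots$, where $|u|\geq 2$ and $u_i\sim u$ for all $i\ge1$. Infinitely many of these factors start at the same vertex. So some word $u_{i+1}\cdots u_{i+m}$ with $m\ge2$ labels a closed path. The cycle of this word maps to $G$, and hence is safe. Replace the chains of its $m$ factors, one at a time, by the chain of $u$. This shows that the cycle of $u^m$ is safe. It covers the cycle of $u$ by winding around it $m$ times, so the cycle of $u$ is safe too.

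**If.** Fix a valid colouring. Consider the paths $\pi=v_0\cdots v_n$ from $s$ in which $v_0,\dots,v_{n-1}$ are distinct. For each of them, replace the rules along the path by the gadgets along the path:
$$P_\pi=\{\sigma_s\}\cup\bigcup_{i<n}G_{v_iv_{i+1}},\qquad R_\pi=P_\pi\cup\big\{\rho_t: t\in K\setminus\{v_0,\dots,v_{n-1}\}\big\}.$$
We prove that every $R_\pi$ is safe, by downward induction on $n\le|K|$. For $n=0$ this says that $K_s$ is safe, as required. Put $v=v_n$.

*Case 1: $v=v_j$ for some $j<n$.* The closed path $v_j\cdots v_n$ has length at least $2$, since $K$ has no self-loops. We can go around it forever, so the cycle of its word is safe by (V2). The net $P_{v_0\cdots v_{j+1}}$ is part of a broom that is safe by (V1).

These two safe nets overlap only in the prime gadget $G_{v_jv_{j+1}}$ and its ports. By (P), their union $P_\pi$ is safe. None of the additional rules of $R_\pi$ has its head in $P_\pi$. So the inclusion $P_\pi\to R_\pi$ is a cover, and $R_\pi$ is safe.

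*Case 2: $v$ does not occur earlier in $\pi$, and $E(v)=\emptyset$.* Then $P_\pi\cup\{\rho_v\}$ is a broom, which is safe by (V1). Its inclusion into $R_\pi$ is again a cover.

*Case 3: $v$ does not occur earlier in $\pi$, and $E(v)\neq\emptyset$.* Put
$$H=P_\pi\cup\big\{\rho_t:t\in K\setminus\{v_0,\dots,v_n\}\big\}.$$
Then $R_\pi=H\cup\{\rho_v\}$. For each $w\in E(v)$, the net $R_{\pi w}=H\cup G_{vw}$ is safe by induction. Let $H_w$ be a copy of $H$ in which all vertices except $\star,v,w$ are fresh. Then $H_w\cup G_{vw}$ is safe as well.

The net $\{\rho_v\}\cup\bigcup_{w\in E(v)} G_{vw}$ is isomorphic to part of a broom that is safe by (V1). Add the nets $H_w$ to it one at a time. Each step preserves safety, by (P) applied to $G_{vw}$. Discarding the gadgets $G_{vw}$, we find that
$$\{\rho_v\}\cup\bigcup_{w\in E(v)}H_w$$
is safe.

Map this net to $R_\pi$ by sending copies to their originals. Since $E(v)\ne\emptyset$, every vertex receives from some $H_w$ a copy of all the rules that its image has in $H$. The only preimage of $v$ is $v$ itself, which also has the rule $\rho_v$. So the map is a cover, and $R_\pi$ is safe. ∎

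## 6. Proof of Theorem 1

By (F2), take a deterministic parity automaton $(Q,q_0,\delta)$ for $\Gamma^\omega\setminus\mathrm{Bad}$. After a product construction, we may assume that the state $\delta(q_0,u)$ determines the class $[u]$ and the last letter of $u$, if there is one. Put
$$\Delta=\Big\{\big(\delta(q_0,u),\ a,\ \{\delta(q_0,uA):A\in X\}\big) : (u,a,X)\text{ is allowed}\Big\},$$
and let $\psi$ be the μ-calculus formula given by (F3). We show that $\varphi$ and $\psi$ agree at every vertex $s$ of every structure $K$.

Both formulas are bisimulation-invariant. So we may replace $K$ by its product with a directed $2$-cycle, and assume that it has no self-loops.

Suppose that $K\models\varphi(s)$, and take a valid colouring $c$ from Proposition 5. At $(v,q)$, let Eve play
$$Z=\{(w,\delta(q,c(v,w))):w\in E(v)\}.$$
After the play has followed a path $\pi$, its state is $\delta(q_0,c(\pi))$. So her moves are legal by (V1), and she wins all infinite plays by (V2). Hence $\psi$ holds at $s$.

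Conversely, suppose that Eve has a positional winning strategy from $(s,q_0)$. The positions reachable under it form a finite structure $K'$, in which $(v,q)$ has label $\lambda(v)$ and has Eve's chosen set $Z$ as its successors. The projection $K'\to K$ is a bisimulation, and $K'$ has no self-loops. Colour each edge of $K'$ by the last letter recorded in the state of its target.

Eve's move at $(v,q)$ comes from an allowed triple $(u,\lambda(v),X)$ with $q=\delta(q_0,u)$. The colours of the edges leaving $(v,q)$ therefore form exactly the set $X$, and an edge of colour $A$ leads to the state $\delta(q,A)$. Consequently, every path $\pi$ from $(s,q_0)$ to $(v,q)$ satisfies $\delta(q_0,c(\pi))=q$, and so $c(\pi)\sim u$. This gives (V1). Condition (V2) holds because the strategy is winning. By Proposition 5, $\varphi$ holds at $(s,q_0)$ in $K'$, and hence at $s$ in $K$.

**Computability.** We use a search argument like the one in [6]. The proof of Lemma 3 gives a computable bound on the index of $\approx$. This bounds $|\Gamma|$, the index of $\sim$, and the size of the parity automaton. So $\psi$ belongs to a finite list of formulas that can be computed from $\varphi$.

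The μ-calculus is decidable and has the finite model property [4]. For each inequivalent pair in the list, we can therefore compute a finite pointed structure that distinguishes the pair. Output any formula in the list that agrees with $\varphi$ on all these structures. The formula $\psi$ qualifies, and every formula that qualifies is equivalent to $\psi$. ∎

## 7. A by-product: the counting version

A *counting bisimulation* is a relation in which related vertices have the same label, and some bijection between their successor sets is contained in the relation. The *graded μ-calculus* has the modalities "at least $n$ successors satisfy" and "all but at most $n$ successors satisfy". The next theorem is known when infinite structures are admitted [9, Theorem 4.2.1.3]. The finite case is left open in [6].

**Theorem 6.** *A property of finite pointed structures is MSO-definable and invariant under counting bisimulation if and only if it is definable in the graded μ-calculus.*

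The "if" direction is again standard. For the converse, let $\varphi(x)$ be invariant under counting bisimulation on finite structures.

**Changes to Sections 3–5.** In a rule $(x,a,Y)$, let $Y$ be a finite *multiset*. Multiplicities add when we take images. Systems are now multigraphs, while structures remain ordinary graphs. Three adjustments are needed.

1. For a system $S$, let $\hat S$ be the structure whose vertices are the edges of $S$. An edge carries the label of its target, and its successors are the edges leaving its target. Put $S\in L$ if $\varphi$ holds in $\hat S$ at some edge leaving $\star$.

   A morphism $h\colon S\to S'$ gives a counting bisimulation between $\hat S$ and $\hat S'$: relate $e$ to $e'$ when $h$ sends the target of $e$ to that of $e'$. So (1) holds. Relating edges to their targets shows that $K_s\in L$ if and only if $K\models\varphi(s)$.

   The class $L$ is MSO-definable on incidence graphs, in which each edge is subdivided by a marked vertex. We take $k$ and all $k$-types with respect to these graphs.
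2. In Lemma 2, choose a bijection between the multisets $E(v)$ and $Y$ that matches elements with equal images. Take the matched pairs as the successors of $(v,x)$.
3. In the definition of "allowed" and in (V1), let $X$ be the multiset of colours. Merging equal branches of a broom is still a cover, and the rule at $x_n$ now records their multiplicities.

The proofs of Lemmas 3 and 4 and of Proposition 5 then apply word for word. The one new ingredient is a bound on counting. Say that two numbers *agree up to $N$* if they are equal or are both at least $N$.

**Lemma 7.** *There is an $N$ with the following property. Let $\rho=(x,a,Y)$ and $\rho'=(x,a,Y')$ be rules such that the multiplicities $Y(y)$ and $Y'(y)$ agree up to $N$ for every $y$. Then, for every net $R$, the net $R\cup\{\rho\}$ is safe if and only if $R\cup\{\rho'\}$ is.*

*Proof.* We use the standard threshold form of (F1). There is a $t\geq1$ such that, when pointed graphs are glued at their distinguished vertex, the $k$-type of the result depends only on the number of pieces of each $k$-type, up to $t$. (This follows by induction on $k$: each quantifier multiplies the threshold by the number of types at the previous level.) Let $m$ be the number of $k$-types with two distinguished vertices, and put $N=mt$.

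Let $\rho\neq\rho'$, and suppose that $R\cup\{\rho\}$ is unsafe. Choose a system $S\notin L$ and a morphism $g\colon S\to R\cup\{\rho,\rho'\}$ that sends as few rules as possible to $\rho$. Suppose that $g(\rho_r)=\rho$ for some $r$. Sort the edges $(r,w)$ into classes according to $g(w)$ and the $k$-type of $(S^-,r,w)$.

Consider each $y$ with $Y(y)\ne Y'(y)$. Both numbers are at least $mt$, so some class over $y$ has at least $t$ edges. Trim to size $t$ every class over $y$ that is larger. Then duplicate an edge in a class of size $t$ until there are $Y'(y)$ edges over $y$. In the resulting system $S'$, the rule of $r$ is mapped to $\rho'$. Every class has kept its size up to $t$.

Unfold $S$ and $S'$ into flowers at $r$, as follows. Give each edge $(r,w)$ with $w\ne r$ its own copy of $S^-$, sharing only $r$, and redirect the edge to the copy of $w$. Keep the loops at $r$. If $r\ne\star$, attach at $r$ one more copy of $S^-$, which contains the root.

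These flowers map to $S$ and $S'$ respectively. Apart from their common root piece, they are glued at $r$ from the same number of pieces of each $k$-type, up to $t$. Hence $S'\notin L$, which contradicts minimality.

So no rule is sent to $\rho$, and $R\cup\{\rho'\}$ is unsafe. The converse follows by symmetry. ∎

*Proof of Theorem 6.* In the game of Section 6, require Eve's move $Z$ to be a function from $E(v)$ to $Q$, and read $X$ and $Y$ as multisets. The bisimulations used there become counting bisimulations. So the same argument shows that Eve wins from $(s,q_0)$ if and only if $K\models\varphi(s)$.

A parity automaton whose transitions are positive one-step formulas translates into the fixpoint logic with the corresponding modalities [5, Section 3]. It therefore suffices to express Eve's one-step condition positively with graded modalities.

Fix $q=\delta(q_0,u)$ and a label $a$. Apply Lemma 7 to brooms whose equal branches have been merged. It shows that the allowed multisets $X$ form a finite union of boxes
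$$l_A\le X(A)\le m_A\qquad(A\in\Gamma),$$
where $m_A$ may be infinite.

For each $A$, let $V_A\subseteq E(v)$ be the set of successors marked with the state $\delta(q,A)$. Eve wants to give each successor $w$ a colour $A$ with $w\in V_A$, so that the multiset of colours lies in a given box. This is possible exactly when, for every $J\subseteq\Gamma$:

- at least $\sum_{A\in J}l_A$ successors lie in $\bigcup_{A\in J}V_A$;
- all but at most $\sum_{A\in J}m_A$ successors lie in $\bigcup_{A\notin J}V_A$.

To see this, give colour $A$ a supply of $m_A$ slots, of which $l_A$ are mandatory. The two conditions are Hall's conditions for filling all mandatory slots and for placing all successors. By the Mendelsohn–Dulmage theorem [13], if each goal is achieved by some matching, then a single matching achieves both. Both conditions are graded modal formulas that are positive in the sets $V_A$. ∎
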